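\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\q}{\operatorname{q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

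\begin{center}
{\Large\bf Bases and syzygies for the invariants\\[2mm]
of the Weil representation of $\SL_2(\Z)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}
\noindent
M\"uller and Scheithauer proved that the complex invariants of the Weil representation of $\SL_2(\Z)$ are spanned by the isotropic lifts of $5$ fundamental invariants. We determine all relations between these lifts, extend them to a minimal free resolution and select a basis among the lifts. For $p$-adic discriminant forms these results hold over $\Z[1/p]$ and in every characteristic other than $p$. Over $\Z$ no finite set of fundamental invariants exists.

\vspace*{1cm}
\begin{tabular}{rl}
1  & Introduction \\
2  & Discriminant forms \\
3  & The Weil representation \\
4  & Induction \\
5  & Hyperbolic planes \\
6  & A basis \\
7  & The main theorem \\
8  & The fundamental relations \\
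9  & Integral invariants \\
10 & Applications
\end{tabular}
\vspace*{8mm}

\section{Introduction}

A discriminant form $D$ of even signature gives rise to an action of $\Gamma=\SL_2(\Z)$ on the group algebra $\C[D]$, the Weil representation. Its invariants are the holomorphic vector-valued modular forms of weight $0$, and they correspond to Jacobi forms of singular weight \cite{Sk}. When $D$ has self-dual isotropic subgroups, the characteristic functions of these subgroups span the invariants (see \cite{NRS}, \cite{Sk} and \cite{Bi}). M\"uller and Scheithauer \cite{MS} found a spanning set for arbitrary $D$. Their generators are usually far from being independent. Here we determine the relations between them and the higher syzygies, we extract a basis, and we decide over which subrings of $\C$ their theorem remains true.

The problem is local, so let $D$ have order a power of a prime $p$. For an isotropic subgroup $H$ we put $D_H=H^\perp/H$ and denote by $\uparrow_H^D:\C[D_H]\to\C[D]$ the isotropic lift. The square class of $|D|$ and the signature of $D$ single out one of the fundamental discriminant forms $F$ of \cite{MS}. These are
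\[ 0, \quad p^{-4} \ (\text{or } 2_{I\!I}^{-4}), \quad p^{\epsilon 3}, \quad 2_t^{+2}4_{I\!I}^{+2}, \quad 2_1^{+1}4_t^{\epsilon}\,8_{I\!I}^{+2} \, . \]
The invariants of $F$ are the multiples of a primitive vector $i\in\Z[F]$. If $D_H\cong F$, we write $i_H=\,\uparrow_H^D(i)$. Theorem 7.9 in \cite{MS} states that the $i_H$ span $\C[D]^\Gamma$.

Let $\HH$ be the hyperbolic plane of order $p^2$. We put $F_0=F$ and for $j\geq 1$
\[ F_j=\begin{cases} \, F\oplus\HH^{j} & \text{if } F\neq 0,\\ \, \HH^{j+1} & \text{if } F=0.\end{cases} \]
For a subring $R$ of $\C$ let $R[D]^\Gamma=R[D]\cap\C[D]^\Gamma$. We prove (see Theorem \ref{main}):

{\em Suppose $1/p\in R$. Then there is an exact sequence of free $R$-modules
\[ \cdots\to\bigoplus_{D_H\cong F_2}\Omega^2(D_H)\to\bigoplus_{D_H\cong F_1}\Omega^1(D_H)\to\bigoplus_{D_H\cong F_0}R\,i_H\to R[D]^\Gamma\to 0 \, . \]
Here $H$ runs through isotropic subgroups of $D$, $\Omega^1(D_H)$ is the module of relations between the generators on $D_H$, $\Omega^2(D_H)$ is the module of relations between the relations, and so on. None of the modules $\Omega^j(F_j)$ vanishes.}

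The theorem of M\"uller and Scheithauer is the exactness at $R[D]^\Gamma$ for $R=\C$. Exactness at the next place says that all relations are induced from the single form $F_1$. We write down these fundamental relations in Theorem \ref{relations}. In the five cases above they form a module of rank $1$, $p^4+p^2$, $p^3+p$, $8$ and $8$. The redundant generators can also be discarded (see Theorem \ref{basis}):

{\em There is an explicit set $\cB(D)$ of isotropic subgroups such that the $i_H$ with $H\in\cB(D)$ form a basis of $R[D]^\Gamma$ whenever $1/p\in R$.}

Both theorems also hold for the Weil representation over any field of characteristic different from $p$ which contains the necessary roots of unity. The hypothesis on $R$ cannot be removed, not even by enlarging the list of fundamental invariants (see Theorem \ref{integral}):

{\em Suppose $1/p\notin R$. For each fundamental form $F$ and each bound $c$ there is a form $D$ belonging to $F$ such that $R[D]^\Gamma$ is not generated by lifts from discriminant forms of order at most $c$.}

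As far as we know, bases of lifts and complete sets of relations were previously available only in special cases. Bieker \cite{Bi} obtained a basis for a single hyperbolic plane of arbitrary level and the relation on $\HH^2$. The relations on the sum of two hyperbolic planes, one of them of prime level, are described in \cite{Z}. Ehlen and Skoruppa \cite{ES} gave an algorithm which computes the invariants by linear algebra and proved that $\C[D]^\Gamma$ is defined over $\Z$. For $D$ of level $N$ they also showed that the dimension is unchanged by reduction modulo a prime $\ell=1\bmod N$, leaving open the case $(N,\ell)=(2,3)$. Corollary \ref{modell} settles this case and covers all primes $\ell\nmid N$. M\"uller \cite{M} determined when all of $\C[D]$ is spanned by isotropic lifts.

The proof in \cite{MS} uses the average over $\SL_2(\Z/N\Z)$, which is not available over $\Z[1/p]$. We work instead with the projections onto the images of the isotropic lifts. The resulting eigenspace decompositions are a finite version of the lattice model of the Weil representation (cf.\ \cite{MVW} and \cite{Z}). We apply them to a canonical isotropic subgroup, the core of $D$. This reduces every question to the forms $F\oplus\HH^r$. The syzygies are then read off from the homology of a coefficient system on the isotropic subgroups, similar to those studied on buildings by Ronan and Smith \cite{RS}. We take the fundamental invariants from \cite{MS} but do not use the main theorem of that paper.

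Sections 2 and 3 fix the notation. In Section 4 we carry out the reduction to the forms $F\oplus\HH^r$, which we study in Section 5. The basis is constructed in Section 6, the resolution in Section 7 and the explicit relations in Section 8. Section 9 treats rings in which $p$ is not invertible. The last section contains consequences for arbitrary level and for Jacobi forms.

\section{Discriminant forms}

This section introduces the core of a discriminant form. For the Jordan symbols we refer to Section 2 of \cite{MS}.

\medskip

A discriminant form is a finite abelian group $D$ carrying a quadratic form $\q:D\to\Q/\Z$ whose bilinear form $(\ ,\ )$ is non-degenerate. We fix a prime $p$. Until the end of Section 9 all discriminant forms have $p$-power order and even signature. The set of isotropic elements of $D$ is denoted by $I(D)$. For a power $d>1$ of $p$ let $\HH_d$ be the group $(\Z/d\Z)\al+(\Z/d\Z)\bt$ with $\q(x\al+y\bt)=xy/d$, so that $\HH=\HH_p$.

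The {\em type} of $D$ consists of the square class of $|D|$ and the signature of $D$. The forms $D$, $D_H$ and $D\oplus\HH_d$ have the same type. Each type contains exactly one anisotropic form $A_0$, hence $D_H\cong A_0$ for every maximal isotropic subgroup $H$. Let $n$ be the level of $A_0$. The fundamental form of the type is $F=0$ if $A_0=0$ and $F=\HH_n\oplus A_0$ otherwise. The possibilities are as follows (see Section 7 of \cite{MS}).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
A_0 & F & n & m \\ \hline
0 & 0 & 1 & 1\\
\text{anisotropic plane of level } p & p^{-4} \text{ or } 2_{I\!I}^{-4} & p & 1\\
p^{\pm1}, \ p \text{ odd} & p^{\epsilon 3} & p & p\\
2_t^{+2}, \ t=2\bmod 4 & 2_t^{+2}4_{I\!I}^{+2} & 4 & 4\\
2_1^{+1}4_t^{\epsilon} & 2_1^{+1}4_t^{\epsilon}\,8_{I\!I}^{+2} & 8 & 8
\end{array}
\]
The number $m$ will be explained in the next section. We call the first three cases {\em tame} and the last two {\em wild}. The symbols $A_0$, $F$, $F_j$, $n$ and $m$ always refer to the type of $D$.

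A {\em line} is an isotropic subgroup of order $p$. An {\em elementary} subgroup is an isotropic subgroup annihilated by $p$. The {\em core} of $D$ is
\[ C(D)=\{\, z\in I(D) \mid pz=0 \text{ and $z$ is orthogonal to every line of $D$} \,\} \, . \]
It is an elementary subgroup and lies in every maximal elementary subgroup.

\begin{prp}\label{core}
\begin{itemize}
\item[i)] If $\gamma\in I(D)$ has order $d>p$, then $(d/p)\gamma\in C(D)$.
\item[ii)] $C(\HH\oplus A)=C(A)$ for every discriminant form $A$.
\item[iii)] $C(D)=0$ if and only if $D\cong A_0\oplus\HH^s$ for some $s\geq0$. In this case $D_h\cong A_0\oplus\HH^{s-1}$ for every line $h$.
\end{itemize}
\end{prp}
{\em Proof:} The element $(d/p)\gamma$ lies in $pD$ and is therefore orthogonal to all elements of order $p$. This gives i).

An element of $C(\HH\oplus A)$ is orthogonal to $\al$, to $\bt$ and to the lines of $A$, so it lies in $C(A)$. Conversely let $z\in C(A)$ and let $y$ be the $A$-component of a generator of a line in $\HH\oplus A$. Then $py=0$ and $p\q(y)=0$. If $(y,z)\neq0$, one of the elements $y+tz$ would generate a line of $A$ not orthogonal to $z$. Hence $(y,z)=0$ and ii) follows.

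If $C(D)=0$ and $h$ is a line, there is a line $h'$ not orthogonal to $h$. Then $h+h'\cong\HH$, so that $D\cong\HH\oplus D_h$. Now iii) follows from ii) by induction. \eop

\section{The Weil representation}

We set up the Weil representation over a ring in which $p$ is invertible and note some properties of its invariants.

\medskip

Put $e(x)=e^{2\pi\sqrt{-1}\,x}$. The generators $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of $\Gamma$ act on $\C[D]$ by
\[ \rho_D(T)e^\gamma=e(-\q(\gamma))\,e^\gamma , \qquad
\rho_D(S)e^\gamma=c_D\sum_{\delta\in D}e((\gamma,\delta))\,e^\delta \]
where, by Milgram's formula,
\[ c_D=\frac{e(\sign(D)/8)}{\sqrt{|D|}}=\frac1{|D|}\sum_{\gamma\in D}e(\q(\gamma)) \, . \]
Let $N>1$ be a power of $p$ divisible by the level of $D$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$ sends $e^\gamma$ to $\chi_D(a)\,e(-bd\q(\gamma))\,e^{d\gamma}$, where
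\[ \chi_D(a)=\left(\frac a{|D|}\right)e\big((a-1)\operatorname{oddity}(D)/8\big) \]
(see \cite{S} or Section 3 of \cite{MS}). This quadratic character depends only on the type of $D$. Its conductor is the number $m$ in the table.

The representation is defined over $\cO=\Z[1/p,e(1/N)]$. In this ring $c_D$ is a unit, and so is $1-\zeta$ for every $N$-th root of unity $\zeta\neq1$. Unless stated otherwise, $R$ denotes from now on a non-zero commutative $\cO$-algebra, and all forms have level dividing $N$. We write
\[ V(D)=R[D]^\Gamma \]
for the invariants of the Weil representation on $R[D]$. We regard $v=\sum v(\gamma)e^\gamma$ as a function on $D$. For $\mu\in D$ we define operators by $X_\mu e^\gamma=e^{\gamma+\mu}$ and $Y_\mu e^\gamma=e((\gamma,\mu))e^\gamma$.

\begin{prp}\label{elem}
Let $v\in V(D)$.
\begin{itemize}
\item[i)] $v$ is supported on $I(D)$, and $v(a\gamma)=\chi_D(a)v(\gamma)$ for all $a$ prime to $p$.
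\item[ii)] $v$ is supported on $\mu^\perp$ if and only if $X_\mu v=v$.
\item[iii)] In the wild case $v(\gamma)=0$ if $(n/2)\gamma=0$.
\item[iv)] If $D=A_0\neq0$, then $v=0$.
\end{itemize}
\end{prp}
{\em Proof:} Invariance under $\Gamma_0(N)$ gives i). The identity $\rho_D(S)X_\mu=Y_\mu\rho_D(S)$ shows that $X_\mu v=v$ is equivalent to $Y_\mu v=v$, which is ii). For iii) take $a=1+n/2$ in i) and note that $\chi_D(a)=-1$ and that $p=2$ is a unit. In iv) the function $v$ is supported on $\{0\}$, and it is constant by ii). \eop

\section{Induction}

We decompose $V(D)$ along an elementary subgroup and show that only the forms $F\oplus\HH^r$ can have invariants which are not induced from lines in the core.

\medskip

Let $H$ be an isotropic subgroup. The lift $\uparrow_H^D$ pulls a function on $D_H$ back to $H^\perp$ and extends it by zero. The descent $\downarrow_H^D$ restricts a function to $H^\perp$ and sums it over the cosets of $H$. Both maps commute with $\Gamma$, and the lift is injective and transitive (see Section 6 of \cite{MS}). Hence
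\[ \pi_H=\frac1{|H|}\uparrow_H^D\,\downarrow_H^D=\frac1{|H|^2}\sum_{\mu,\nu\in H}X_\mu Y_\nu \]
is an idempotent commuting with $\Gamma$, and
\[ V_H:=\pi_HV(D)=\,\uparrow_H^DV(D_H) \, . \]
If $H$ and $K$ are orthogonal, then $\pi_H\pi_K=\pi_{H+K}$. By Proposition \ref{elem} the module $V_H$ consists of the invariants supported on $H^\perp$.

For an elementary subgroup $U$ and $K\subset U$ we define
\[ \epsilon_{U,K}=\pi_K\prod_{h\subset U,\ h\not\subset K}(1-\pi_h) \, , \qquad \epsilon_U=\epsilon_{U,0} \, , \qquad V(D,U)=V(D)\Big/\sum_{h\subset U}V_h \]
where $h$ runs through lines. The map $\epsilon_U$ identifies $V(D,U)$ with $\epsilon_UV(D)$.

\begin{prp}\label{idem}
The $\epsilon_{U,K}$ with $K\subset U$ are orthogonal idempotents with sum $1$. For $H\subset U$ we have $\pi_H=\sum_{K\supset H}\epsilon_{U,K}$. If $|U/K|>p^2$, then $\epsilon_{U,K}=0$.
\end{prp}
{\em Proof:} The group $U\times U$ acts on $R[D]$ by $X_\mu Y_\nu$, and $R[D]$ is the direct sum of the eigenspaces for the pairs $(\lambda_1,\lambda_2)$ of characters of $U$. On such an eigenspace $\pi_H$ is $1$ if $H\subset\ker\lambda_1\cap\ker\lambda_2$ and $0$ otherwise. So $\epsilon_{U,K}$ is the projection onto the sum of the eigenspaces with $\ker\lambda_1\cap\ker\lambda_2=K$. This intersection has index at most $p^2$. \eop

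\begin{prp}\label{step}
Let $U\subset U'$ be elementary subgroups with $|U'/U|=p$. Then the lifts $\uparrow_h^D$ along the lines $h\subset U'$, $h\not\subset U$ induce an exact sequence
\[ 0\to\bigoplus_hV(D_h,U'/h)\to V(D,U)\to V(D,U')\to0 \, . \]
\end{prp}
{\em Proof:} A subgroup of $U'$ meeting $U$ trivially is $0$ or one of the lines $h$. Hence
\[ \epsilon_U=\epsilon_{U'}+\sum_h\epsilon_{U',h} \qquad\text{and}\qquad \epsilon_{U',h}=\epsilon_U\pi_h \, . \]
The operators $X_\mu$ and $Y_\mu$ with $\mu\in U$ are compatible with $\uparrow_h^D$, and $U$ maps isomorphically onto $U'/h$. This implies $\epsilon_U\uparrow_h^D=\,\uparrow_h^D\epsilon_{U'/h}$. So $\epsilon_UV(D)$ is the direct sum of $\epsilon_{U'}V(D)$ and the modules $\uparrow_h^D\epsilon_{U'/h}V(D_h)$. \eop

\begin{prp}\label{reduction}
If $V(D,C(D))\neq0$, then $D\cong F\oplus\HH^r$ for some $r\geq0$.
\end{prp}
{\em Proof:} Put $C=C(D)$. If $C=0$, then $D\cong A_0\oplus\HH^s$. In the wild case this group is annihilated by $n/2$. So Proposition \ref{elem} shows that $D$ is tame and that $s\geq1$ or $A_0=0$. This is the assertion.

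Now let $C\neq0$. We have $|C|\leq p^2$ by Proposition \ref{idem}. Choose $v\neq0$ in $\epsilon_CV(D)$ and let $h\subset C$ be any line. Since $\pi_hv=0$, there is an element $\gamma\notin h^\perp$ with $v(\gamma)\neq0$. It is isotropic, and its order $d$ exceeds $p$ by the definition of $C$. Then $\gamma^*=(d/p)\gamma$ lies in $C$, so that
\[ 0=(\pi_{\la\gamma^*\ra}v)(\gamma)=\frac1p\sum_{t=0}^{p-1}v(\gamma+t\gamma^*)=\frac{v(\gamma)}p\sum_{t=0}^{p-1}\chi_D(1+td/p) \, . \]
This is impossible if $m$ divides $d/p$. Hence $m\geq d>p$ and $D$ is wild. Proposition \ref{elem} iii) gives $d=n$.

Let $\gamma_1$ be an element obtained in this way, and let $\gamma_2$ be one obtained from the line $h=\la\gamma_1^*\ra$. Then $(\gamma_1,\gamma_2)$ has order $n$. So $\gamma_1$ and $\gamma_2$ generate a copy of $\HH_n$, and $D=\HH_n\oplus A$. From $|C|\leq4$ we get $C=\la\gamma_1^*,\gamma_2^*\ra=(n/2)\HH_n$. An isotropic element of order $2$ in $D$ is the sum of an element of $C$ and an isotropic element of $A$ annihilated by $2$. Therefore $C(A)\subset C\cap A=0$, and $A\cong A_0\oplus\HH^r$. \eop

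\medskip
\noindent
By induction on $|D|$ it follows that $V(D)=0$ if $|D|<|F|$.

\section{Hyperbolic planes}\label{planes}

Here we describe the invariants of the forms $F\oplus\HH^r$ by splitting off one hyperbolic plane.

\medskip

Let $D=\HH_d\oplus A$ where the level of $A$ divides $d$, and put $h_0=\la(d/p)\al\ra$. The isotropic elements $\gamma$ with $(\gamma,\al)=1/d$ are the elements
\[ \tilde\mu=\bt+\mu-d\q(\mu)\al \, , \qquad \mu\in A \, . \]
We define $\res:V(D)\to R[A]$ by $\res(v)(\mu)=v(\tilde\mu)$. The characters $\psi_w(\mu)=e((\mu,w))$, $w\in A$, form a basis of $R[A]$. Let $W(A)$ be the span of the $\psi_w$ with $w\in I(A)$.

\begin{prp}\label{res}
The map $\res$ has kernel $V_{h_0}$ and its image lies in $W(A)$. If $v\in V(D)$ vanishes on $\al^\perp$, then $\res(v)=0$.
\end{prp}
{\em Proof:} By Proposition \ref{elem} i) we have $\res(v)=0$ if and only if $v$ vanishes on all elements whose $\bt$-coefficient is prime to $p$, i.e.\ if and only if $v$ is supported on $h_0^\perp$. Invariance under $S$ gives
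\[ \sum_{x\in\Z/d\Z}e(-x/d)\,v(x\al+w)=d\,c_D\sum_{\mu\in A}\res(v)(\mu)\,\psi_w(\mu) \]
for all $w\in A$. The left side is $0$ if $w\notin I(A)$ or if $v$ vanishes on $\al^\perp$. Fourier inversion on $A$ finishes the proof. \eop

\medskip

We need the following facts about the fundamental invariant $i$ (see Corollary 4.5 and Propositions 5.3 and 5.9 in \cite{MS}). It has integer coefficients, and these are $\pm1$ on the isotropic elements of order $n$. For $F=p^{\epsilon3}$ we have $i(0)=0$, and for $F=p^{-4}$ or $2_{I\!I}^{-4}$ we have $i=pe^0-\sum_{\gamma\in I(F)}e^\gamma$.

\begin{cor}\label{fund}
The module $V(F)$ is free with basis $i$, and $V_h=0$ for all lines $h\subset F$.
\end{cor}
{\em Proof:} The second statement holds because $|F_h|<|F|$. For $F\neq0$ it follows that $\res$ embeds $V(F)$ into $W(A_0)=R\psi_0$, and $\res(i)=\pm\psi_0$. \eop

\medskip

For arbitrary $D$ let $\cF(D)$ be the set of isotropic subgroups $H$ with $D_H\cong F$. For $H\in\cF(D)$ we have $V_H=R\,i_H$. The vector $i_H$ is determined up to a sign, which we fix arbitrarily. If $F=0$, we take the characteristic function of $H$.

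Now suppose that $D=\HH\oplus A$ has level $p$. For $\nu\in A$ the Eichler transformation
\[ E_\nu:\quad \al\mapsto\al \, ,\qquad \bt\mapsto\tilde\nu \, ,\qquad \mu\mapsto\mu-p(\mu,\nu)\al\quad(\mu\in A) \]
is an automorphism of $D$ which sends $\tilde\mu$ to $\widetilde{\mu+\nu}$. So $\res$ turns $E_\nu$ into the translation by $\nu$. Let $K\subset A$ be isotropic, with orthogonal complement $K^\perp$ in $A$. The groups $E_\nu K$, $\nu\in A/K^\perp$, are the complements of $h_0$ in $h_0+K$. If $K$ is maximal isotropic in $A$, we define an element of $\cF(D)$ by
\[ H(K,\nu)=\begin{cases}\,E_\nu K&\text{if }F\neq0,\\ \,E_\nu(K+\la\bt\ra)&\text{if }F=0.\end{cases} \]
We write $1_B$ for the characteristic function of a set $B$.

\begin{prp}\label{tame}
Let $D=\HH\oplus A$ have level $p$ and let $K\subset A$ be isotropic. Then
\[ \bigoplus_{\nu\in A/K^\perp}\res(V_{E_\nu K})=\bigoplus_{w\in I(A)\cap K^\perp}R\psi_w \, . \]
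If $K$ is maximal, then $\res(i_{H(K,\nu)})=\pm1_{\nu+K^\perp}$.
\end{prp}
{\em Proof:} We have $D_K=\HH\oplus A_K$ and $\res\uparrow_K^D=\,\uparrow_K^A\res$. This gives the last statement for $\nu=0$, and the general case follows by translation. Every $w\in I(A)$ lies in a maximal isotropic subgroup $K$, and $\psi_w$ is constant on the cosets of $K^\perp$. Hence $\res$ maps $V(D)$ onto $W(A)$.

Let $K$ be arbitrary. Applying this to $D_K$ and translating, we see that $\res(V_{E_\nu K})$ is spanned by the products $1_{\nu+K^\perp}\psi_w$ with $w\in I(A)\cap K^\perp$. The sum over $\nu$ is direct because the supports are disjoint. The $1_{\nu+K^\perp}$ span the same module as the $\psi_u$ with $u\in K$, and $I(A)\cap K^\perp$ is stable under translation by $K$. This proves the formula. \eop

\begin{prp}\label{wild}
Let $D=\HH_n\oplus A$ be wild with $A\cong A_0\oplus\HH^r$. Then the core of $D$ is $C=(n/2)\HH_n$, and $V_h=0$ for all lines $h\subset C$. For every elementary subgroup $K\subset A$ we have
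\[ V(D)=\bigoplus_HV_H \]
where $H$ runs through the complements of $C$ in $C+K$. The corresponding projections are the $\pi_H$.
\end{prp}
{\em Proof:} The description of the core follows from $C(A)=0$. The group $A$ is annihilated by $n/2$, and $(n/2)(\ ,\ )$ induces a non-degenerate alternating form on the plane $\HH_n/2\HH_n$. This implies $(n/2)h^\perp\subset h$ for every line $h\subset C$. So $V(D_h)=0$ by Proposition \ref{elem} iii). Put $U=C+K$. By Proposition \ref{idem} the idempotent $\epsilon_{U,H}$ vanishes on $V(D)$ unless $H\cap C=0$ and $|U/H|\leq4$, i.e.\ unless $H$ is a complement of $C$. For such $H$ it therefore agrees with $\pi_H$ on $V(D)$. \eop

\section{A basis}

We now select a basis from the vectors $i_H$. The construction only involves the isotropic subgroups of $D$ and does not depend on $R$.

\medskip

For an elementary subgroup $U\subset D$ we define a set $\cB(D,U)\subset\cF(D)$ by recursion on $|D_U|$. If $|U|>p^2$, it is empty. If $|U|\leq p^2$ and $U$ is not a maximal elementary subgroup, we choose an elementary subgroup $U'\supset U$ with $|U'/U|=p$ and put
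\[ \cB(D,U)=\cB(D,U')\ \cup\bigcup_{h\subset U',\ h\not\subset U}\{\,H\supset h\mid H/h\in\cB(D_h,U'/h)\,\} \, . \]
Finally let $U$ be a maximal elementary subgroup with $|U|\leq p^2$.
\begin{itemize}
\item[a)] If $D\cong F$, then $\cB(D,U)$ consists of the trivial subgroup.
\item[b)] If $D\cong\HH$, then $\cB(D,U)$ consists of the line different from $U$.
\item[c)] If $D\cong A_0\oplus\HH^2$ is tame, we write $D=\HH\oplus A$ with $\al\in U$. Then $U=h_0+k_0$ for a line $k_0\subset A$. The set $\cB(D,U)$ consists of the groups $H(k,\nu)$ where $k\neq k_0$ is a line of $A$ and $\nu\in A/k^\perp$ is non-zero.
\item[d)] In all other cases $\cB(D,U)$ is empty.
\end{itemize}
We put $\cB(D)=\cB(D,0)$. The next theorem holds whichever choices are made.

\begin{thm}\label{basis}
Let $R$ be a non-zero commutative $\cO$-algebra or a subring of $\C$ containing $1/p$. Then the $i_H$ with $H\in\cB(D)$ form a basis of $R[D]^\Gamma$.
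\end{thm}
{\em Proof:} First let $R$ be an $\cO$-algebra. We show that the $i_H$ with $H\in\cB(D,U)$ give a basis of $V(D,U)$. For $|U|>p^2$ this module vanishes by Proposition \ref{idem}, and the recursive step is Proposition \ref{step}.

Let $U$ be maximal with $|U|\leq p^2$. Then $U$ contains $C(D)$, so that $V(D,U)=0$ unless $D\cong F\oplus\HH^r$ by Proposition \ref{reduction}. In the wild case the core of $F\oplus\HH^r$ has order $4$ and is maximal elementary only for $r=0$. In the tame case the maximal elementary subgroups of $A_0\oplus\HH^s$ have order $p^s$. Hence only the cases a), b) and c) remain.

Case a) is Corollary \ref{fund}. In case b) we may assume $U=h_0$, and $\res$ identifies $V(D,U)$ with $R$ and $i_{\la\bt\ra}$ with $1$. In case c) Propositions \ref{res} and \ref{tame} give
\[ V(D,U)\cong W(A)\Big/\bigoplus_{w\in k_0}R\psi_w\cong\bigoplus_{k\neq k_0}\Big(\bigoplus_{w\in k}R\psi_w\Big)\Big/R\psi_0 \, . \]
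The summand for $k$ is the module of functions on $A/k^\perp$ modulo constants. The functions $1_{\nu+k^\perp}=\pm\res(i_{H(k,\nu)})$ with $\nu\neq0$ form a basis of it.

Next let $R=\Z[1/p]$. An element of $R[D]^\Gamma$ is an $\cO$-linear combination of the $i_H$, $H\in\cB(D)$. We apply an $R$-linear projection $\cO\to R$ to this identity and obtain coefficients in $R$. Since $R$ is a principal ideal domain and $R[D]/R[D]^\Gamma$ is torsion-free, our basis extends to a basis of $R[D]$. This implies the statement for all larger subrings of $\C$. \eop

\section{The main theorem}

In this section we measure generators, relations and syzygies by the homology of a single complex. We compute this homology and deduce the resolution.

\medskip

A {\em system} $\cV$ on $D$ is a family of $R$-modules $\cV_H$, indexed by the isotropic subgroups, such that $\cV_{H'}\subset\cV_H$ whenever $H\subset H'$. Examples are $V=(V_H)$ and the constant system $R$. The modules $\cV_{H'}$ with $H'\supset H$ form a system on $D_H$, again denoted by $\cV$. By the transitivity of the lift the system $V$ of $D$ gives in this way the system $V$ of $D_H$.

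A {\em simplex} is a possibly empty set $\sigma=\{h_1,\dots,h_j\}$ of pairwise orthogonal lines. It generates an elementary subgroup $\la\sigma\ra$. We define a complex $\cK(D,\cV)$ by
\[ \cK_j(D,\cV)=\bigoplus_{|\sigma|=j}\cV_{\la\sigma\ra}\otimes h_1\wedge\dots\wedge h_j \]
with the differential
\[ \partial(v\otimes h_1\wedge\dots\wedge h_j)=\sum_{a=1}^j(-1)^{a-1}v\otimes h_1\wedge\dots\wedge\widehat{h_a}\wedge\dots\wedge h_j \, . \]
The products are taken in the exterior algebra of the free module on the set of lines. We denote the homology by $\cH_j(D,\cV)$. In particular
\[ \cH_0(D,\cV)=\cV_0\Big/\sum_h\cV_h \, . \]
For a set $\cS$ of lines let $\cK^{\cS}(D,\cV)$ be the subcomplex given by the simplices $\sigma\subset\cS$. If $\cS$ consists of the lines orthogonal to an element or a line $x$, we write $\cK^x(D,\cV)$.

\begin{prp}\label{cone}
Let $k\in\cS$ be orthogonal to all lines in $\cS$. Let $\pi$ be an endomorphism of $\cV_0$ with $\pi\cV_{\la\sigma\ra}\subset\cV_{\la\sigma\ra+k}$ for all simplices $\sigma\subset\cS$. Then $\pi$ acts as zero on the homology of $\cK^\cS(D,\cV)$.
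\end{prp}
{\em Proof:} The map $v\otimes\omega\mapsto\pi v\otimes k\wedge\omega$ is a homotopy between $\pi$ and $0$. \eop

\begin{prp}\label{les}
For every line $h_0$ there is a long exact sequence
\[ \cdots\to H_j(\cK^{h_0})\to\cH_j(D,\cV)\to\bigoplus_{h\not\perp h_0}\cH_{j-1}(D_h,\cV)\to H_{j-1}(\cK^{h_0})\to\cdots \]
where $H_j(\cK^{h_0})$ is the homology of $\cK^{h_0}(D,\cV)$.
\end{prp}
{\em Proof:} For a simplex $\sigma$ let $\tau$ be the set of its lines not orthogonal to $h_0$. We filter $\cK(D,\cV)$ by $|\tau|$. The associated graded complex is a direct sum over $\tau$. Up to a shift by $|\tau|$, the summand for $\tau$ is the complex on the set $\cS$ of lines orthogonal to $h_0$ and $\tau$, with coefficient module $\cV_{\la\tau\ra+\la\sigma'\ra}$ at $\sigma'\subset\cS$.

For empty $\tau$ this is $\cK^{h_0}(D,\cV)$. For $\tau=\{h\}$ it is $\cK(D_h,\cV)$, because $(h+h_0)^\perp$ maps isomorphically onto $D_h$. If $|\tau|\geq2$, then $\la\tau\ra\cap h_0^\perp$ contains a line $k$, and the summand is exact by the homotopy of Proposition \ref{cone} with $\pi=1$. So the homology of $\cK/\cK^{h_0}$ in degree $j$ is $\bigoplus_{h\not\perp h_0}\cH_{j-1}(D_h,\cV)$. \eop

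\medskip

For constant coefficients we obtain a version of the Solomon-Tits theorem \cite{So}.

\begin{cor}\label{tits}
Let $A\cong A_0\oplus\HH^s$. Then $\cH_j(A,R)=0$ for $j\neq s$, and $\cH_s(A,R)$ is free and non-zero.
\end{cor}
{\em Proof:} For $s=0$ there is only the empty simplex. Otherwise choose a line $h_0$. The complex $\cK^{h_0}(A,R)$ is exact by Proposition \ref{cone}, so that $\cH_j(A,R)$ is the sum of the $\cH_{j-1}(A_h,R)$ over the lines $h\not\perp h_0$. By Proposition \ref{core} such lines exist and $A_h\cong A_0\oplus\HH^{s-1}$. \eop

\begin{thm}\label{homology}
We have $\cH_j(D,V)=0$ unless $D\cong F_j$. The module $\cH_j(F_j,V)$ is free and non-zero.
\end{thm}
{\em Proof:} Put $C=C(D)$. Suppose first that $D$ is not of the form $F\oplus\HH^r$. By Proposition \ref{cone} the $\pi_h$ with $h\subset C$ act as zero on the homology, so that $\epsilon_C$ acts as the identity. On the other hand $\epsilon_CV(D)=0$ by Proposition \ref{reduction}. Hence all homology vanishes.

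Next let $D=F_r=\HH_n\oplus A$ be wild, where $A=A_0\oplus\HH^r$. By Proposition \ref{wild} only the simplices $\sigma$ with $\la\sigma\ra\cap C=0$ contribute to $\cK(D,V)$. Such a simplex projects bijectively onto a simplex $\bar\sigma$ of $A$. The simplices over a given $\bar\sigma$ correspond to the complements of $C$ in $C+\la\bar\sigma\ra$, and the direct sum of their coefficient modules is $V(D)$. Hence $v\otimes\sigma\mapsto v\otimes\bar\sigma$ is an isomorphism
\[ \cK(D,V)\cong V(D)\otimes\cK(A,R) \, . \]
Since $V(D)$ is free and non-zero, the assertion follows from Corollary \ref{tits}.

It remains to treat the tame forms $F\oplus\HH^r$. For $D=0$ the claim is clear. For $D=\HH$ the complex is exact because $V(\HH)=V_{\la\al\ra}\oplus V_{\la\bt\ra}$. The other forms are $D=F_s=\HH\oplus A$ with $A=A_0\oplus\HH^s\neq0$. We first compute the homology of $\cK'=\cK^{h_0}(D,V)$ for $h_0=\la\al\ra$.

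The direct summand $\pi_{h_0}\cK'$ of $\cK'$ is exact by Proposition \ref{cone}. By Proposition \ref{res} the quotient has the coefficient modules $\res(V_{\la\sigma\ra})$. These vanish if $h_0\subset\la\sigma\ra$. Every other simplex of $\cK'$ projects bijectively onto a simplex $\bar\sigma$ of $A$, and the simplices over $\bar\sigma$ correspond to the groups $E_\nu\la\bar\sigma\ra$. By Proposition \ref{tame} the direct sum of their coefficient modules has the basis $\psi_w$, $w\in I(A)\cap\la\bar\sigma\ra^\perp$. Hence $v\otimes\sigma\mapsto\res(v)\otimes\bar\sigma$ induces an isomorphism
\[ \cK'/\pi_{h_0}\cK'\cong\bigoplus_{w\in I(A)}\cK^w(A,R) \, . \]
The summands with $w\neq0$ are exact by Proposition \ref{cone} with $k=\la w\ra$. It follows that $H_j(\cK')\cong\cH_j(A,R)$.

We now use induction on $s$. We have $D_h\cong A$ for all lines $h$. The homology $\cH_j(A,V)$ vanishes for all $j$ if $A=A_0$ or $A=\HH$. Otherwise $A=F_{s-1}$ and it is free and concentrated in degree $s-1$. Proposition \ref{les} and Corollary \ref{tits} give $\cH_j(D,V)=0$ for $j\neq s$ and an exact sequence
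\begin{equation}\label{rank}
0\to\cH_s(A,R)\to\cH_s(D,V)\to\bigoplus_{h\not\perp h_0}\cH_{s-1}(A,V)\to0 \, .
\end{equation}
So the middle term is free and non-zero. \eop

\medskip

We define systems $\Omega^j$ and $P^j$ on $D$ recursively by $\Omega^0=V$ and
\[ P^j_H=\bigoplus_{K\supset H,\ D_K\cong F_j}\Omega^j_K \, ,\qquad \Omega^{j+1}_H=\ker\big(P^j_H\to\Omega^j_H\big) \]
where $K$ runs through isotropic subgroups and the map is the summation. The construction is compatible with the passage from $D$ to $D_H$. So if we write $\Omega^j(D)=\Omega^j_0$, the isotropic lift identifies $\Omega^j(D_H)$ with the submodule $\Omega^j_H$ of $\Omega^j(D)$. Note that $\Omega^1(D)$ is the module of all linear relations between the $i_H$, $H\in\cF(D)$.

\begin{thm}\label{main}
Let $D$ be a discriminant form of $p$-power order and even signature. Let $R$ be a non-zero commutative $\cO$-algebra or a subring of $\C$ containing $1/p$. Then
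\[ \cdots\to\bigoplus_{D_H\cong F_2}\Omega^2(D_H)\to\bigoplus_{D_H\cong F_1}\Omega^1(D_H)\to\bigoplus_{D_H\cong F_0}R\,i_H\to R[D]^\Gamma\to 0 \]
is a finite exact sequence of free $R$-modules. It is minimal in the sense that $\Omega^j(F_j)\neq0$ while $\Omega^j$ vanishes on all smaller forms of the same type.
\end{thm}
{\em Proof:} Let $R$ be an $\cO$-algebra. We show by induction on $j$ that
\begin{equation}\label{shift}
\cH_a(D,\Omega^j)\cong\cH_{a+j}(D,V)
\end{equation}
for all $a\geq0$ and all $D$ of the given type. This is trivial for $j=0$. Assume it for $j$. By Theorem \ref{homology} the case $a=0$ says that $\Omega^j(D)=\sum_h\Omega^j_h$ unless $D\cong F_j$. Induction on $|D|$ shows that $P^j_0\to\Omega^j_0$ is surjective for all $D$. We obtain an exact sequence of complexes
\[ 0\to\cK(D,\Omega^{j+1})\to\cK(D,P^j)\to\cK(D,\Omega^j)\to0 \, . \]
The middle complex is a direct sum over the groups $K$ with $D_K\cong F_j$. The summand for $K$ is the complex on the lines contained in $K$ with constant coefficients $\Omega^j_K$. It is exact for $K\neq0$ by Proposition \ref{cone}. So for $D\not\cong F_j$ we get $\cH_a(D,\Omega^{j+1})\cong\cH_{a+1}(D,\Omega^j)$. For $D\cong F_j$ we have $\Omega^{j+1}=0$ by definition and $\cH_{a+j+1}(D,V)=0$ by Theorem \ref{homology}. This proves (\ref{shift}) for $j+1$.

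The surjectivity of all maps $P^j_0\to\Omega^j_0$ is the asserted exactness. It also implies $\Omega^j(D)=0$ for $|D|<|F_j|$. Hence $\Omega^j(F_j)=\cH_0(F_j,\Omega^j)\cong\cH_j(F_j,V)$ is free and non-zero.

Now let $R=\Z[1/p]$. The ring $\cO$ is free over $R$ and $\cO\otimes R[D]^\Gamma=\cO[D]^\Gamma$ by Theorem \ref{basis}. So the formation of $\Omega^j$ and $P^j$ commutes with the extension to $\cO$, and the theorem descends to $R$. The sequences $0\to\Omega_H^{j+1}\to P_H^j\to\Omega_H^j\to0$ consist of free $R$-modules. They split and therefore remain exact over every larger ring. \eop

\medskip

As an illustration take $D=4_{I\!I}^{+6}$. The quadratic space $D/2D$ has $1$, $35$, $105$ and $30$ totally singular subspaces of dimension $0$, $1$, $2$ and $3$. Sorting the isotropic subgroups $H$ by the image of $H^\perp$ in $D/2D$, one finds $1+35+2\cdot105+8\cdot30=486$ groups with $D_H=0$, $105+28\cdot30=945$ with $D_H\cong\HH^2$ and $30$ with $D_H\cong\HH^3$. By (\ref{rank}) the modules $\Omega^1(\HH^2)$ and $\Omega^2(\HH^3)$ have rank $1$ and $20$. The resolution is
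\[ 0\to R^{600}\to R^{945}\to R^{486}\to R[D]^\Gamma\to0 \, . \]
It gives the rank $141$, in agreement with the value computed in \cite{ES}.

\section{The fundamental relations}

By Theorem \ref{main} every relation between the $i_H$ is a sum of lifts of relations on $F_1$. We now list generators for the latter.

\medskip

If $F=0$, then $F_1=\HH^2$. Its self-dual isotropic subgroups fall into two families $\cF^+$ and $\cF^-$ of $p+1$ groups, and each family covers every non-zero isotropic element exactly once. This gives the relation found by Bieker \cite{Bi},
\begin{equation}\label{r0}
\sum_{H\in\cF^+}i_H=\sum_{H\in\cF^-}i_H \, .
\end{equation}

Let $F\neq0$ be tame. Then $\cF(F_1)$ is the set of all lines. Any two isotropic elements $\al,\bt\in F_1$ with $(\al,\bt)=1/p$ give a decomposition $F_1=\HH\oplus F$. We put
\[ i_\al=\sum_{x\in\Z/p\Z}\,\sum_{\mu\in F}i(\mu)\,e^{x\al+\mu}=\pm i_{\la\al\ra} \]
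and define $i_\bt$ in the same way. Let $M=I(F)\setminus\{0\}$. For $u\in M$ and $t\in\Z/p\Z$ let $i_{u,t}=\pm i_{\la u+t\al\ra}$, with the sign for which $\res(i_{u,t})$ is a characteristic function. Thus $i_{u,t}$ is a lift of the invariant $i'$ of $\HH\oplus A_0$ with $i'(\bt)=1$, under an identification which respects $\al$. Put $\eta=i'(\al)=\pm1$. For all choices of $\al,\bt$ and all $u',u''\in M$ we consider the relations
\begin{gather}
\sum_ti_{u',t}=\sum_ti_{u'',t} \, , \label{r1}\\
p\,i_\bt-i_\al=\eta\sum_{u\in M}i(u)\,i_{u,-1}+p\,i(0)\sum_ti_{u',t} \, . \label{r2}
\end{gather}

Let $F$ be wild and $F_1=\HH_n\oplus A$ with $A=A_0\oplus\HH$. The form $A_0$ has exactly one element of norm $1/2$, so that $A$ has three lines, no two of which are orthogonal. The lines of $F_1$ outside its core $C$ fall into three classes of four, according to their image in $A$. We will see that these twelve lines make up $\cF(F_1)$. If $h$ and $h'$ lie in different classes, then $(h+h')^\perp\cong F$, and on this group $i_h=\varepsilon(h,h')\,i_{h'}$ with a sign $\varepsilon(h,h')$. We consider the relations
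\begin{equation}\label{r3}
2\,i_h=\sum_{h'}\varepsilon(h,h')\,i_{h'}
\end{equation}
where $h'$ runs through one of the two classes not containing $h$.

\begin{thm}\label{relations}
Let $R$ be as in Theorem \ref{main}. The above relations hold, and they generate $\Omega^1(F_1)$ according to the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
F & \text{relations} & \rk\Omega^1(F_1)\\ \hline
0 & (\ref{r0}) & 1\\
p^{-4} \text{ or } 2_{I\!I}^{-4} & (\ref{r1}),\ (\ref{r2}) & p^4+p^2\\
p^{\epsilon3} & (\ref{r1}),\ (\ref{r2}) & p^3+p\\
2_t^{+2}4_{I\!I}^{+2} & (\ref{r3}) & 8\\
2_1^{+1}4_t^{\epsilon}\,8_{I\!I}^{+2} & (\ref{r3}) & 8
\end{array}
\]
For every $D$ their lifts generate all linear relations between the $i_H$, $H\in\cF(D)$.
\end{thm}
{\em Proof:} The relations have integer coefficients, so it is enough to verify them over $\C$. To see that they generate, we use them to eliminate generators until the remaining ones are linearly independent. The number of eliminated generators is then the rank.

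The set $\cB(\HH^2)$ has $2+|I(\HH)|=2p+1$ elements by Propositions \ref{res} and \ref{tame}. So it omits exactly one group, which is eliminated by (\ref{r0}).

Let $F\neq0$ be tame. By Proposition \ref{res} an invariant vanishing on $\al^\perp$ is supported on $\al^\perp$ and hence zero. So we only have to compare values on the isotropic elements of $\al^\perp$. Let $f(x)=i'(x\al)$ and let $\delta$ be the characteristic function of $0\in\Z/p\Z$. Then $f=1-p\delta$ and $\eta=1$ if $|F|=p^4$, and $f(x)=\eta\big(\frac xp\big)$ if $|F|=p^3$. In both cases
\begin{equation}\label{sums}
\sum_xf(x)=0 \, ,\qquad \eta\sum_{b\neq0}\chi_F(b)f(x+b)=p\delta(x)-1 \, .
\end{equation}
The restriction of $i_{u,t}$ to $\al^\perp$ is supported on $\la u,\al\ra$ and is given by
\[ i_{u,t}(au+x\al)=f(x-at) \, . \]
Hence the restriction of $\sum_ti_{u,t}$ is supported on $\la\al\ra$, with value $pf(x)$ at $x\al$. This proves (\ref{r1}).

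At $u_0+x\al$ with $u_0\in M$ the left side of (\ref{r2}) is $i(u_0)(p\delta(x)-1)$. On the right side only the terms $u=b^{-1}u_0$ contribute, and (\ref{sums}) gives the same value. At $x\al$ the two sides are
\[ i(0)\big(p\delta(x)-1\big)\qquad\text{and}\qquad f(x)\Big(\eta\sum_{u\in M}i(u)+p^2\,i(0)\Big) \, . \]
Both vanish if $|F|=p^3$. If $|F|=p^4$, then $|M|=(p-1)(p^2+1)$ and both are equal to $-(p-1)f(x)$. This proves (\ref{r2}).

Now fix $\al$. Letting $\bt$ vary in (\ref{r2}), we eliminate the $|F|$ lines not orthogonal to $\al$. For a fixed $\bt$ we then use (\ref{r1}) to eliminate all but one of the lines of $F$, whose number is $p^2+1$ or $p+1$. There remain $i_\al$, which spans the kernel of $\res$, and vectors whose images under $\res$ form a basis of $W(F)$.

Finally let $F$ be wild. Let $h=\la u+z\ra$ with $z\in C$ and $u\in I(A)\setminus\{0\}$, and let $u'$ be another non-zero isotropic element of $A$. Adding $u'$ to those of the two generators of $\HH_n$ which are not orthogonal to $z$, we obtain a copy of $\HH_n$ in $(h+\la u'\ra)^\perp\cong(F_1)_h$. Its complement has the order and type of $A_0$, so that $h\in\cF(F_1)$. By Proposition \ref{wild} the lines in $C$ do not belong to $\cF(F_1)$, the $i_{h'}$ of one class form a basis of the invariants, and $i_h=\sum_{h'}\pi_{h'}i_h$. Since $i_h$ is supported on $h^\perp$, we have $\pi_{h'}i_h=\frac12\varepsilon(h,h')\,i_{h'}$. This proves (\ref{r3}), and (\ref{r3}) eliminates the other two classes.

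The last statement follows from Theorem \ref{main}. \eop

\section{Integral invariants}

We show that $p$ has to be inverted in the preceding theorems. The obstruction is a congruence which holds for all lifts from small forms but fails for a suitable integral invariant.

\begin{thm}\label{integral}
Let $R$ be a subring of $\C$ with $1/p\notin R$, let $F$ be a fundamental form and $c\geq1$. Then there is a form $D=F\oplus(\HH_{p^2})^l$ and an element of $\Z[D]^\Gamma$ which does not lie in the sum of the modules $\uparrow_H^DR[D_H]$ with $|D_H|\leq c$.
\end{thm}
{\em Proof:} For $z=(x,y)\in(\Z/p^2\Z)^2$ put
\[ b_z=\sum_{t\in\Z/p^2\Z}e(ty/p^2)\,e^{t\al+x\bt}\in\C[\HH_{p^2}] \, . \]
It is well known that $\Gamma$ permutes these vectors (cf.\ \cite{Z}). Indeed $T$ sends $b_{(x,y)}$ to $b_{(x,y-x)}$ and $S$ sends it to $b_{(-y,x)}$. The Galois automorphism $e(1/p^2)\mapsto e(a/p^2)$, applied to the coefficients, sends it to $b_{(x,ay)}$.

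Let $G=\GL_2(\Z/p^2\Z)$ and let $Z$ be the set of elements of order $p^2$ in $(\Z/p^2\Z)^2$, in a fixed order. Choose $r$ with $p^{r-6}\geq\sqrt{c\,|F|}$ and put $l=r|Z|$ and $D'=(\HH_{p^2})^l$. Define
\[ v=p^{-r}\sum_{g\in G}\ \bigotimes_{z\in Z}(b_0-b_{gz})^{\otimes r}\ \in\ \C[\HH_{p^2}]^{\otimes l}=\C[D'] \, . \]
The group $\Gamma$ and the Galois group permute the summands. So $v$ is an invariant with rational coefficients. For each $g$ exactly $p^2-p$ of the vectors $gz$ have first coordinate $0$, and for these $b_0-b_{gz}$ is divisible by $1-e(1/p^2)$. Since $(1-e(1/p^2))^{p^2-p}$ is $p$ times a unit of $\Z[e(1/p^2)]$, each tensor product is divisible by $p^r$. Hence $v\in\Z[D']^\Gamma$.

Let $D=F\oplus D'$ and choose $\gamma\in F$ with $i(\gamma)=\pm1$. We consider the linear form
\[ \varphi(w)=\sum_{\mu\in pD'}w(\gamma+\mu) \]
on $\C[D]$. The sum of the coefficients of $b_z$ over $p\HH_{p^2}$ is $p$ for $z=0$ and $0$ for $z\in Z$. So the integral invariant $i\otimes v$ satisfies
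\[ \varphi(i\otimes v)=\pm|G|\,p^{l-r}=\pm(p-1)(p^2-1)\,p^{l-r+5} \, . \]

Now let $H\subset D$ be isotropic with $|D_H|\leq c$. The form $p^2\q$ makes $D'/pD'$ a non-degenerate quadratic space of dimension $2l$ over $\Z/p\Z$. The image of $H\cap D'$ in this space is totally singular and hence has order at most $p^l$. Using $|H|^2=|F|\,p^{4l}/|D_H|$ we get
\[ |H\cap pD'|\geq\frac{|H|}{|F|\,p^l}=\frac{p^l}{\sqrt{|F|\,|D_H|}}\geq p^{l-r+6} \, . \]
An element $w$ of $\uparrow_H^DR[D_H]$ is constant on the cosets of $H\cap pD'$, so that $\varphi(w)\in p^{l-r+6}R$. If $i\otimes v$ were a sum of such elements, we would have $(p-1)(p^2-1)\in pR$ and hence $1/p\in R$. \eop

\medskip

Together with Theorem \ref{basis} this gives:

\begin{cor}
Fix a type. For a subring $R$ of $\C$ the following are equivalent.
\begin{itemize}
\item[i)] $p$ is invertible in $R$.
\item[ii)] For all $D$ of this type the $i_H$ generate $R[D]^\Gamma$.
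\item[iii)] There are finitely many invariants with coefficients in $R$ whose isotropic lifts generate $R[D]^\Gamma$ for all $D$ of this type.
\end{itemize}
\end{cor}

\section{Applications}

We finally allow $D$ to be any discriminant form of even signature. Let $N$ be its level. The $p$-parts $D_{(p)}$ of $D$ again have even signature. Let $\cF(D)$ and $\cB(D)$ be the sets of subgroups $H=\bigoplus_{p|N}H_p$ with $H_p\in\cF(D_{(p)})$ and $H_p\in\cB(D_{(p)})$ respectively, and put $i_H=\bigotimes_{p|N}i_{H_p}$.

\subsection*{Reduction modulo primes}

The Weil representation of $D$ is defined over $\Z[1/N,e(1/N)]$. Its invariants commute with arbitrary base change, even in characteristics dividing the order of $\SL_2(\Z/N\Z)$.

\begin{cor}\label{modell}
For every non-zero commutative algebra $R$ over $\Z[1/N,e(1/N)]$ the $i_H$ with $H\in\cB(D)$ form a basis of $R[D]^\Gamma$. In particular
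\[ \dim_kk[D]^\Gamma=\dim_\C\C[D]^\Gamma \]
for every field $k$ containing a root of unity of order $N$.
\end{cor}
{\em Proof:} The group $\SL_2(\Z/N\Z)$ is the product of its local factors, and it acts factorwise on $R[D]=\bigotimes_{p|N}R[D_{(p)}]$. Taking invariants commutes with tensoring by a free module, and the modules $R[D_{(p)}]^\Gamma$ are free by Theorem \ref{basis}. Treating one prime at a time we obtain $R[D]^\Gamma=\bigotimes_{p|N}R[D_{(p)}]^\Gamma$. \eop

\medskip
\noindent
For $N=2$ and $k=\Z/3\Z$ this confirms what Ehlen and Skoruppa observed numerically (see Remark 5.2 in \cite{ES}).

\subsection*{Jacobi forms of singular weight}

Let $L$ be a positive-definite even lattice of even rank and $D=L'/L$. The theta expansion identifies $\C[D]^\Gamma$ with the space $J_{\rk(L)/2,L}$ of Jacobi forms of index $L$ and singular weight. Under this isomorphism $i_H$ corresponds to
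\[ \Theta_H(\tau,z)=\sum_{x\in L'}i_H(x+L)\,e\big(\tau x^2/2+(x,z)\big) \, . \]
The $\Theta_H$ with $H\in\cF(D)$ are the generators given in Theorem 8.2 of \cite{MS}.

\begin{cor}
The $\Theta_H$ with $H\in\cB(D)$ form a basis of $J_{\rk(L)/2,L}$. The linear relations between all $\Theta_H$, $H\in\cF(D)$, are generated by the lifts of the relations (\ref{r0}) to (\ref{r3}) at one prime $p|N$, with the components of $H$ at the other primes kept fixed.
\end{cor}
{\em Proof:} The first statement is Corollary \ref{modell} for $R=\C$. The second follows from Theorem \ref{relations}, because the kernel of a tensor product of surjective linear maps is generated by the kernels of the factors. \eop

\end{document}
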